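\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\sC}{\mathscr C}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\title{Optimal Decay Rate and Optimal Wasserstein Central Limit Theorem for Underdamped Langevin Dynamics on Riemannian Manifolds}
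\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the underdamped Langevin dynamics with damping rate $\gamma$ on a complete Riemannian manifold with spectral gap at least $m$ and Bakry--\'Emery curvature at least $-K$. First, we find the exact worst-case rate of decay in $L^2$. It is the largest $\lambda\le\gamma/2$ with
\[
\lambda(\gamma-\lambda)+\frac{2(m+K)\lambda}{2\gamma-\lambda}\le m .
\]
This rate holds with a universal prefactor, and radial potentials on $\R^d$ show that no larger rate holds. For convex potentials, its maximum over $\gamma$ is $(2-\sqrt2)\sqrt m$. Second, we prove the central limit theorem for time averages of Lipschitz functions at the rate $t^{-1/2}$ in every Wasserstein-$p$ distance, with the coefficient that Ye, Wang and Zhang obtained for $p=1$. Finally, we show that this coefficient, including its logarithmic factor, has the optimal order for all $\gamma$, $m$ and $K$.
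\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\cX$ be a complete connected Riemannian manifold without boundary, let $U$ be a smooth potential on $\cX$ and let $\gamma>0$. The underdamped Langevin dynamics $Z_t=(X_t,V_t)$ on $T\cX$ solves
\begin{equation}\label{eq:uld}
\D X_t=V_t\,\D t,\qquad \D V_t=-\bigl(\nabla U(X_t)+\gamma V_t\bigr)\D t+\sqrt{2\gamma}\,\D B_t .
\end{equation}
We write $\cL$ for its generator and start it from its invariant distribution $\mu\propto e^{-U(x)-|v|^2/2}\,\D x\,\D v$, whose position marginal is $\bar\mu$. Two parameters describe $(\cX,U)$:
\begin{itemize}\setlength{\itemsep}{0pt}
\item a number $K\ge0$ with $\Ric+\nabla^2U\ge-K$;
\item a number $m>0$ such that $\bar\mu$ satisfies the Poincar\'e inequality with constant $m^{-1}$.
\end{itemize}
For a function $f$ of the position with asymptotic variance $\sigma_f^2$, the error in the central limit theorem is
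\[
\mathbb W_p(f,t):=\cW_p\Bigl(\mathrm{Law}\Bigl(\frac1{\sqrt t}\int_0^t\bigl(f(X_s)-\mu(f)\bigr)\D s\Bigr),\,\mathcal N(0,\sigma_f^2)\Bigr),
\]
where $\cW_p$ is the Wasserstein-$p$ distance on $\R$.

Our starting point is a pair of estimates of Ye, Wang and Zhang \cite[Theorems 1 and 7]{YWZ}, proved for oriented $\cX$ when the overdamped generator has a discrete spectrum. The semigroup decays in $L^2(\mu)$, with prefactor $e^{1/2}$, at the rate
\begin{equation}\label{eq:oldrate}
\lambda_{\rm YWZ}=\frac{m\gamma}{(\gamma+\beta\sqrt m)^2+2m+K},\qquad\text{where }\beta>0\text{ solves }\ \beta^2\Bigl(1+\frac Km+\Bigl(\frac\gamma{\sqrt m}+\beta\Bigr)^2\Bigr)=1,
\end{equation}
and the time averages satisfy
\begin{equation}\label{eq:oldclt}
\mathbb W_1(f,t)\le C\,\frac{\gamma\alpha^2}{m^{3/2}}(1+\log\alpha)\frac{\norm{\nabla f}_\infty}{\sqrt t},\qquad \alpha:=\frac{\gamma+\sqrt m+\sqrt K}{\gamma}.
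\end{equation}

We bring both estimates to their optimal form, and we need neither the orientation nor the discrete spectrum. First, Theorem~\ref{thm:decay} proves that $\norm{e^{t\cL}\psi}_{L^2(\mu)}\le25e^{-\lambda_*t}\norm{\psi}_{L^2(\mu)}$ whenever $\mu(\psi)=0$, where
\begin{equation}\label{eq:rate}
\lambda_*=\lambda_*(\gamma,m,K):=\max\Bigl\{\lambda\in\Bigl(0,\frac\gamma2\Bigr]:\ \lambda(\gamma-\lambda)+\frac{2(m+K)\lambda}{2\gamma-\lambda}\le m\Bigr\}.
\end{equation}
We always have $\lambda_*>\lambda_{\rm YWZ}$. The same theorem shows that every rate larger than $\lambda_*$ fails for some potential on $\R^d$, whatever the prefactor. Second, Theorem~\ref{thm:clt} proves \eqref{eq:oldclt} with $\mathbb W_p$ in place of $\mathbb W_1$ for every $p<\infty$, and without the logarithm for bounded test functions. Finally, Theorem~\ref{thm:lower} gives a matching lower bound for every triple $(\gamma,m,K)$. In particular, the logarithm in \eqref{eq:oldclt} cannot be removed, even for $K=0$.

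Section~\ref{sec:related} discusses earlier work. Sections~\ref{sec:prelim} and~\ref{sec:notation} contain the background and the assumptions, Section~\ref{sec:results} the results, and Section~\ref{sec:conclusion} the remaining questions. The proofs are in the appendices.

\section{Related works}\label{sec:related}

\subsection{Decay rates of the underdamped Langevin dynamics}

Cao, Lu and Wang \cite{CLW} proved a rate of order $m/(\gamma\alpha^2)$ in $\R^d$. Eberle and L\"orler extended it to manifolds \cite{EL1} and later derived it from singular value gaps \cite{EL2}. Fan, Li and Lu \cite{FLL} obtained explicit constants by the method of Dolbeault, Mouhot and Schmeiser \cite{DMS}. The rate \eqref{eq:oldrate} is the best earlier one that we know.

Our proof has two ingredients with a history. One is the test function $v\cdot\nabla u$ combined with Bochner's formula. It underlies the resolvent bounds of Bernard, Fathi, Levitt and Stoltz \cite{BFLS} and the variance bound of \cite{YWZ}. We keep the odd and even parts in the velocity apart in this estimate, since they are damped at different rates. The other is the symmetry of $\cL$ for the indefinite form given by the velocity flip. H\'erau, Hitrik and Sj\"ostrand \cite{HHS} used it to show that small eigenvalues are real, and Sun \cite{Sun} and \cite[Appendix D]{YWZ} used it to bound the resolvent near the imaginary axis. We use it to build a Lyapunov functional and to compare the times $t$ and $2t$.

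\subsection{Central limit theorems in transport distances}

For independent summands, the rate $n^{-1/2}$ in $\cW_p$ is due to Rio \cite{Rio} for $p\le2$ and to Bobkov \cite{Bob} for all $p$. For weakly dependent sequences, see \cite{DMR,HL} for $p=2$ and \cite{LA} for general $p$. For geometrically ergodic Markov chains and $p\ge2$, Zhang and Xie obtain the rate $n^{-1/4}$ \cite{ZX1}, and they reach $n^{-1/2}$ under a stronger ergodicity assumption \cite{ZX2}. Theorem~\ref{thm:clt} uses no minorization condition and no lower bound of $\sigma_f$, and its coefficient is free of the dimension.

The use of iterated Poisson solutions along a heat flow, and of a decorrelation estimate over time blocks, comes from \cite[Appendix E]{YWZ}. We continue the iteration to order $p+1$ and adapt the test function to the optimal coupling, in the spirit of Rio's comparison of $\cW_p$ with the Zolotarev distance \cite{Rio}. The distance then appears on both sides of the estimate, as in Bolthausen's induction \cite{Bolt}.

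\section{Preliminaries}\label{sec:prelim}

We denote by $\ip\cdot\cdot$ and $\norm\cdot$ the inner product and the norm of the real space $L^2(\mu)$, and by $\cH$ its subspace of functions of mean $0$.

\subsection{Generator of the dynamics}

On smooth functions $\cL=\cA+\cS$, where $\cA=v\cdot\nabla_x-\nabla U\cdot\nabla_v$ generates the Hamiltonian flow and $\cS=\gamma(\Delta_v-v\cdot\nabla_v)$. The overdamped generator is $\bar\cL=\Delta-\nabla U\cdot\nabla$. The velocity flip is $(J\psi)(x,v)=\psi(x,-v)$.

We take the following standard facts from \cite[Appendices A.1, A.2 and B.6]{YWZ}. Their proofs need only that $\cX$ is complete, that $U$ is smooth and bounded from below, and that $e^{-U}$ is integrable. The dynamics does not explode and leaves $\mu$ invariant, so $e^{t\cL}$ contracts every $L^q(\mu)$. Every $\varphi$ in the domain $\Dom(\cL)\subset L^2(\mu)$ has $\nabla_v\varphi\in L^2(\mu)$ and satisfies $-\ip\varphi{\cL\varphi}=\gamma\norm{\nabla_v\varphi}^2$. If $\psi\in C^1(T\cX)$ and $\psi,\cA\psi,\nabla_v\psi\in L^2(\mu)$, then
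\begin{equation}\label{eq:weak}
-\ip{\cL\varphi}\psi=\ip\varphi{\cA\psi}+\gamma\ip{\nabla_v\varphi}{\nabla_v\psi}.
\end{equation}
The process $\varphi(Z_t)-\varphi(Z_0)-\int_0^t\cL\varphi(Z_s)\D s$ has a modification that is a continuous martingale with variance $2\gamma t\norm{\nabla_v\varphi}^2$. Lastly,
\begin{equation}\label{eq:flip}
J\cL\ \text{is symmetric on }\Dom(\cL),\qquad Je^{t\cL}\ \text{is symmetric on }L^2(\mu).
\end{equation}

\subsection{Decomposition in the velocity}

For $\psi\in L^2(\mu)$, let $\psi_0$ be its Gaussian average in the velocity, let $\psi_1=\frac12(\psi-J\psi)$ be its odd part, and let $\psi_2=\psi-\psi_0-\psi_1$. These three functions are orthogonal. The Hermite expansions of $\psi_1$ and $\psi_2$ in $v$ start at the degrees $1$ and $2$, so
\begin{equation}\label{eq:diss}
-\ip\varphi{\cL\varphi}=\gamma\norm{\nabla_v\varphi}^2\ge\gamma\norm{\varphi_1}^2+2\gamma\norm{\varphi_2}^2,\qquad\varphi\in\Dom(\cL).
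\end{equation}

\subsection{Poisson equation}

Once the semigroup is known to decay, $(-\cL)^{-1}=\int_0^\infty e^{t\cL}\D t$ is a bounded map from $\cH$ to $\Dom(\cL)\cap\cH$. For $f\in L^2(\bar\mu)$, the Poisson solution and the asymptotic variance are
\[
\phi=(-\cL)^{-1}(f-\mu(f)),\qquad\sigma_f^2=2\ip f\phi=2\gamma\norm{\nabla_v\phi}^2 .
\]
As in \cite{YWZ}, the normalized variance $\mathbb V(\gamma)$ is the supremum of $\sigma_f^2/\norm{f-\mu(f)}^2$ over nonconstant $f$.

\section{Notations and assumptions}\label{sec:notation}

\begin{assumption}[manifold and potential]\label{a1}
The manifold $\cX$ is complete, connected and without boundary. The potential $U$ is smooth and bounded from below, and $e^{-U}$ is integrable.
\end{assumption}

\begin{assumption}[curvature]\label{a2}
$\Ric+\nabla^2U\ge-K$, with $K\ge0$.
\end{assumption}

\begin{assumption}[Poincar\'e]\label{a3}
$m\norm{g-\mu(g)}^2\le\norm{\nabla g}^2$ for all $g\in C^1(\cX)$ with $g,\nabla g\in L^2(\bar\mu)$, with $m>0$.
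\end{assumption}

We write $\sC(m,K)$ for the class of the pairs $(\cX,U)$, of any dimension, that satisfy these three assumptions. The norm of $L^q$ is $\norm\cdot_q$. The letters $C$ and $c$ denote positive constants that may change from line to line and do not depend on $\cX$, $U$, $\gamma$, $m$, $K$, $f$ or $t$. With $\alpha$ as in \eqref{eq:oldclt}, we set
\[
T:=\frac{\gamma\alpha^2}m=\frac{(\gamma+\sqrt m+\sqrt K)^2}{m\gamma}.
\]
Multiplying all lengths and times by $a>0$ replaces $(\gamma,m,K)$ by $(\gamma/a,m/a^2,K/a^2)$. It leaves $\alpha$ and $\norm{\nabla f}_\infty/\sqrt m$ unchanged, and multiplies $T$, $1/\lambda_*$ and time integrals by $a$. All our statements respect this scaling, so each proof may normalize one parameter.

\section{Main results}\label{sec:results}

Table~\ref{tab} shows where each result is proved.

\begin{table}[!htb]\centering
\begin{tabular}{@{}ll@{}}\toprule
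\textbf{appendix}&\textbf{results}\\\midrule
Appendix~\ref{app:decay}&Theorem~\ref{thm:decay}(i), Corollary~\ref{cor:rate}\\
Appendix~\ref{app:sharp}&Theorem~\ref{thm:decay}(ii), Corollary~\ref{cor:variance}\\
Appendix~\ref{app:clt}&Theorem~\ref{thm:clt}\\
Appendix~\ref{app:lower}&Theorem~\ref{thm:lower}\\\bottomrule
\end{tabular}
\caption{Location of the proofs.}\label{tab}
\end{table}

\subsection{Optimal decay of the semigroup in $L^2(\mu)$}

\begin{definition}
The decay rate of the dynamics is $\Lambda:=-\lim_{t\to\infty}t^{-1}\log\norm{e^{t\cL}}_{\cH\to\cH}$.
\end{definition}

\begin{theorem}\label{thm:decay}
Let $\gamma,m>0$ and $K\ge0$, and let $\lambda_*$ be given by \eqref{eq:rate}.
\begin{enumerate}
\item[(i)] For every $(\cX,U)\in\sC(m,K)$, every $\psi\in\cH$ and every $t\ge0$,
\[
\norm{e^{t\cL}\psi}\le25\,e^{-\lambda_*t}\norm\psi .
\]
\item[(ii)] For every $\lambda>\lambda_*$, there are a dimension $d$ and a radial potential $U$, quadratic outside a ball, such that $(\R^d,U)\in\sC(m,K)$ and $\Lambda\le\lambda$.
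\end{enumerate}
Hence the infimum of $\Lambda$ over $\sC(m,K)$ is $\lambda_*$, and so is the infimum over the Euclidean members of $\sC(m,K)$.
\end{theorem}

The left side of the inequality in \eqref{eq:rate} is strictly increasing in $\lambda\in[0,\gamma/2]$. Thus $\lambda_*=\gamma/2$ if $3\gamma^2+8K\le4m$. Otherwise $\lambda_*$ is the only root in $(0,\gamma/2)$ of the cubic equation
\[
\lambda^3-3\gamma\lambda^2+(2\gamma^2+3m+2K)\lambda-2m\gamma=0 .
\]

\begin{corollary}\label{cor:rate}
We have
\begin{equation}\label{eq:ratelower}
\lambda_*\ge\frac{m\gamma}{\gamma^2+2m+K}\ge\frac1{2T},
\end{equation}
and in particular $\lambda_*>\lambda_{\rm YWZ}$. Moreover,
\[
\max_{\gamma>0}\lambda_*=2\sqrt{m+K}-\sqrt{2m+4K},\qquad\text{attained at }\ \gamma=2\sqrt{m+K}-\sqrt{m/2+K}.
\]
\end{corollary}

For $K=0$ the best rate is $(2-\sqrt2)\sqrt m\approx0.586\sqrt m$, at $\gamma\approx1.293\sqrt m$. The maximum of $\lambda_{\rm YWZ}$ is numerically about $0.261\sqrt m$. The prefactor $25$ is not optimized, so the bound of \cite{YWZ} can still be the smaller one at short times.

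The potentials of Theorem~\ref{thm:decay}(ii) also show that the upper bound of $\mathbb V(\gamma)$ in \cite[Theorem 2]{YWZ} is exact.

\begin{corollary}\label{cor:variance}
The supremum of $\mathbb V(\gamma)$ over $\sC(m,K)$ equals $\dfrac{2(\gamma^2+m+K)}{m\gamma}$.
\end{corollary}

\subsection{Central limit theorem in every Wasserstein distance}

\begin{theorem}\label{thm:clt}
For every $p\in[1,\infty)$ there is a constant $C_p$, depending only on $p$, such that the following bounds hold for all $(\cX,U)\in\sC(m,K)$ and all $\gamma,t>0$.
\begin{enumerate}
\item[(i)] If $f\in C^1(\cX)$ has a bounded gradient, then
\[
\mathbb W_p(f,t)\le C_p\,\frac{\gamma\alpha^2}{m^{3/2}}(1+\log\alpha)\frac{\norm{\nabla f}_\infty}{\sqrt t}.
\]
\item[(ii)] If $f$ is a bounded measurable function on $\cX$, then
\[
\mathbb W_p(f,t)\le C_p\,\frac{\gamma\alpha^2}m\,\frac{\norm{f-\mu(f)}_\infty}{\sqrt t}.
\]
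\end{enumerate}
\end{theorem}

\subsection{Optimality of the central limit theorem}

\begin{theorem}\label{thm:lower}
There is a universal $c>0$ with the following property. For all $\gamma,m>0$ and $K\ge0$, there are a pair $(\cX,U)\in\sC(m,K)$ of dimension at most $4$, a smooth $f$ with $\norm{\nabla f}_\infty=1$ and a time $t>0$ such that
\[
\mathbb W_1(f,t)\ge c\,\frac{\gamma\alpha^2}{m^{3/2}}(1+\log\alpha)\frac1{\sqrt t}.
\]
\end{theorem}

Since $\cW_1\le\cW_p$, Theorems~\ref{thm:clt} and~\ref{thm:lower} determine the supremum of $\sqrt t\,\mathbb W_p(f,t)/\norm{\nabla f}_\infty$ over $\sC(m,K)$, $f$ and $t$, up to factors that depend only on $p$. The logarithm has a simple source. In our example the Hamiltonian motion averages $f$ to $0$, except in a trap of probability about $\alpha^{-1}$. There $f$ has size $\log\alpha$, and the dynamics stays for a time of order $T$.

\begin{remark}
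In \cite{YWZ}, $m^{-1}$ is the smallest Poincar\'e constant. To meet this convention, take the product of any of our examples with a line carrying the potential $mx^2/2$. This does not increase $\Lambda$, does not decrease $\mathbb V(\gamma)$ and does not change $\mathbb W_1(f,t)$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Given only $\gamma$, $m$ and $K$, the worst-case decay rate and the worst-case normalized variance are now known exactly. The worst-case error in the central limit theorem is known up to a constant in every $\cW_p$.

Three questions remain. We have not found the best prefactor in Theorem~\ref{thm:decay} or the growth of $C_p$ in $p$. The potentials that approach $\lambda_*<\gamma/2$ have growing dimension, so a better rate may hold in a fixed dimension. The manifold that produces the logarithm is not flat, and we do not know whether the logarithm is needed for convex potentials on $\R^d$.

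\begin{thebibliography}{99}\small
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{BFLS} E. Bernard, M. Fathi, A. Levitt and G. Stoltz. Hypocoercivity with Schur complements. \emph{Ann. H. Lebesgue} 5, 2022.
\bibitem{Bob} S. G. Bobkov. Berry--Esseen bounds and Edgeworth expansions in the central limit theorem for transport distances. \emph{Probab. Theory Related Fields} 170, 2018.
\bibitem{Bolt} E. Bolthausen. Exact convergence rates in some martingale central limit theorems. \emph{Ann. Probab.} 10, 1982.
\bibitem{BJM} M. Bonnefont, A. Joulin and Y. Ma. Spectral gap for spherically symmetric log-concave probability measures, and beyond. \emph{J. Funct. Anal.} 270, 2016.
\bibitem{CLW} Y. Cao, J. Lu and L. Wang. On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics. \emph{Arch. Ration. Mech. Anal.} 247, 2023.
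\bibitem{DMR} J. Dedecker, F. Merlev\`ede and E. Rio. Quadratic transportation cost in the conditional central limit theorem for dependent sequences. arXiv:2212.04287.
\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser. Hypocoercivity for linear kinetic equations conserving mass. \emph{Trans. Amer. Math. Soc.} 367, 2015.
\bibitem{EL1} A. Eberle and F. L\"orler. Space-time divergence lemmas and optimal non-reversible lifts of diffusions on Riemannian manifolds with boundary. 2026.
\bibitem{EL2} A. Eberle and F. L\"orler. Relaxation times of non-reversible Markov processes. arXiv:2607.10801.
\bibitem{FLL} Z. Fan, B. Li and J. Lu. Sharp hypocoercive convergence estimates for underdamped Langevin dynamics via the modified $L^2$ method. arXiv:2604.10068.
\bibitem{HL} Y. Hafouta and J. Lepp\"anen. Optimal CLT error bounds in the second order Wasserstein metric via Stein's method for weakly dependent sequences. arXiv:2610.30352.
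\bibitem{HHS} F. H\'erau, M. Hitrik and J. Sj\"ostrand. Tunnel effect and symmetries for Kramers--Fokker--Planck type operators. \emph{J. Inst. Math. Jussieu} 10, 2011.
\bibitem{LA} T. Liu and M. Austern. Wasserstein-$p$ bounds in the central limit theorem under weak dependence. arXiv:2209.09377.
\bibitem{LZ} T. J. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158, 1988.
\bibitem{Minty} G. J. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.} 29, 1962.
\bibitem{ON} B. O'Neill. \emph{Semi-Riemannian Geometry}. Academic Press, 1983.
\bibitem{Rio} E. Rio. Upper bounds for minimal distances in the central limit theorem. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45, 2009.
\bibitem{Sun} L. Sun. Optimal long-time derivative estimates for underdamped Langevin dynamics. arXiv:2611.25961.
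\bibitem{YWZ} X. Ye, Y. Wang and Z. Zhang. Asymptotic variance and quantitative central limit theorem for underdamped Langevin dynamics on Riemannian manifolds. arXiv:2611.40263.
\bibitem{ZX1} Y. Zhang and Q. Xie. Wasserstein-$p$ central limit theorem rates: from local dependence to Markov chains. arXiv:2601.08184.
\bibitem{ZX2} Y. Zhang and Q. Xie. Gaussian approximation in Wasserstein-$p$: Markovian martingale differences and stochastic approximation. arXiv:2609.09480.
\end{thebibliography}

\appendix

\section{Proofs for the decay of the semigroup}\label{app:decay}

In this appendix $(\cX,U)\in\sC(m,K)$.

\subsection{Bound of the velocity average}

\begin{lemma}\label{lem:average}
Every $\varphi\in\Dom(\cL)\cap\cH$ satisfies
\begin{equation}\label{eq:average}
\sqrt m\,\norm{\varphi_0}\le\sqrt{2(m+K)}\,\norm{\varphi_2}+\norm{(\cL\varphi)_1+\gamma\varphi_1}.
\end{equation}
\end{lemma}

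\begin{proof}
Let $u\in C_c^\infty(\cX)$ and $g=-\bar\cL u$. Since $\norm{\nabla u}^2=\ip g{u-\mu(u)}$, Assumption~\ref{a3} gives $\norm{\nabla u}^2\le\norm g^2/m$. The integrated Bochner formula and Assumption~\ref{a2} give
\[
\norm{\nabla^2u}^2\le\norm g^2+K\norm{\nabla u}^2\le\frac{m+K}m\norm g^2 .
\]
We have $\cA(v\cdot\nabla u)=q-g$, where $q=v\cdot\nabla^2u\,v-\Delta u$ satisfies $q=q_2$ and $\norm q^2=2\norm{\nabla^2u}^2$. Apply \eqref{eq:weak} with $\psi=v\cdot\nabla u$ and integrate by parts in $v$ in its last term. This yields
\[
\ip{\varphi_0}g=\ip{\varphi_2}q+\ip{(\cL\varphi)_1+\gamma\varphi_1}{v\cdot\nabla u}.
\]
The right side is at most $m^{-1/2}\norm g$ times the right side of \eqref{eq:average}. As $\cX$ is complete, $\bar\cL$ is essentially self-adjoint on $C_c^\infty(\cX)$ \cite[Section 3.2]{BGL}, and its kernel consists of the constants. The functions $g$ are therefore dense among the functions of mean $0$ in $L^2(\bar\mu)$, and \eqref{eq:average} follows.
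\end{proof}

\subsection{A Lyapunov functional}

For $\lambda>0$ and $\varphi\in\Dom(\cL)$, define
\[
E_\lambda(\varphi):=\norm{(\cL+\lambda)\varphi}^2-\lambda\ip{J\varphi}{(\cL+\lambda)\varphi}.
\]

\begin{lemma}\label{lem:monotone}
If $0<\lambda\le\gamma/2$ and $\varphi\in\Dom(\cL)$, then $E_\lambda(e^{\lambda t}e^{t\cL}\varphi)$ is nonincreasing in $t$.
\end{lemma}

\begin{proof}
By density in the graph norm, we may take $\varphi\in\Dom(\cL^2)$. Put $w(t)=e^{\lambda t}e^{t\cL}\varphi$, so that $\dot w=(\cL+\lambda)w$. By \eqref{eq:flip}, $\frac\D{\D t}\ip{Jw}{\dot w}=2\ip{J\dot w}{\dot w}=2\norm{\dot w}^2-4\norm{\dot w_1}^2$. Hence \eqref{eq:diss} gives
\[
\frac12\frac\D{\D t}E_\lambda(w)=\ip{\dot w}{\cL\dot w}+2\lambda\norm{\dot w_1}^2\le(2\lambda-\gamma)\norm{\dot w_1}^2\le0 .\qedhere
\]
\end{proof}

The next lemma is the place where the value of $\lambda_*$ enters.

\begin{lemma}\label{lem:coercive}
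Suppose $\lambda_*=1$. Let $\varphi\in\Dom(\cL)\cap\cH$ and $\chi=(\cL+1)\varphi$. Then
\begin{equation}\label{eq:coercive}
\norm{\chi_0}^2\le E_1(\varphi),\qquad\norm{\varphi_1}\le\tfrac35\norm{\varphi_0}+E_1(\varphi)^{1/2}+\norm\chi .
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta=\gamma-1\ge1$ and $\theta=\delta/m$. By \eqref{eq:rate}, $\delta+2(m+K)/(2\delta+1)\le m$. This implies $\theta<1$ and
\[
\frac{2(m+K)}m\le(1-\theta)(2\delta+1),\qquad m\ge\delta+1+\frac1{2\delta-1}\ge\frac32+\sqrt2>\frac{25}9 .
\]
Let $a=\norm{\varphi_0}$, $A=\delta^{-1/2}\norm{\chi_1+\delta\varphi_1}$ and $B=(2\delta+1)^{1/2}\norm{\varphi_2}$. Since $(\cL\varphi)_1+\gamma\varphi_1=\chi_1+\delta\varphi_1$, Lemma~\ref{lem:average} gives $a\le\sqrt\theta A+\sqrt{1-\theta}B$. Consequently
\[
A^2+B^2-a^2\ge A^2+B^2+a^2-2a\bigl(\sqrt\theta A+\sqrt{1-\theta}B\bigr)\ge(A-\sqrt\theta a)^2 .
\]
By \eqref{eq:diss},
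\begin{align*}
-\ip{J\varphi}\chi&=-\ip\varphi\chi+2\ip{\varphi_1}{\chi_1}\\
&\ge-a^2+\delta\norm{\varphi_1}^2+B^2+2\ip{\varphi_1}{\chi_1}=A^2+B^2-a^2-\delta^{-1}\norm{\chi_1}^2 .
\end{align*}
As $\delta\ge1$, we obtain $E_1(\varphi)\ge\norm{\chi_0}^2+(A-\sqrt\theta a)^2$. This proves the first inequality of \eqref{eq:coercive}. The second follows from $\norm{\varphi_1}\le\delta^{-1/2}A+\delta^{-1}\norm{\chi_1}$ and $\sqrt{\theta/\delta}=m^{-1/2}<\frac35$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:decay}(i) and Corollary~\ref{cor:rate}}

\begin{proof}[Proof of Theorem~\ref{thm:decay}(i)]
By scaling, assume $\lambda_*=1$, so that $\gamma\ge2$. By density, assume $\psi\in\Dom(\cL)\cap\cH$ and $\norm\psi=1$. Put $\varphi=(1-\cL)^{-1}\psi\in\Dom(\cL^2)\cap\cH$ and $w(t)=e^te^{t\cL}\varphi$. Then
\begin{equation}\label{eq:recover}
e^te^{t\cL}\psi=2w(t)-\dot w(t).
\end{equation}

We first bound $\dot w$. With $q=\cL\varphi$, \eqref{eq:diss} gives $-\ip\varphi q\ge2\norm{\varphi_1}^2$. Hence $\norm\varphi\le1$, $\norm{\dot w(0)}=\norm{\varphi+q}\le\norm{\varphi-q}=1$ and $\norm q^2+5\norm{\varphi_1}^2\le\norm{\varphi-q}^2=1$. Therefore
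\[
E_1(\varphi)=\ip{q+2\varphi_1}{\varphi+q}\le\norm q^2+2\norm{\varphi_1}\norm q\le\tfrac65\norm q^2+5\norm{\varphi_1}^2\le\tfrac65 .
\]
Lemmas~\ref{lem:monotone} and~\ref{lem:coercive} give $\norm{\dot w_0(t)}^2\le E_1(w(t))\le\frac65$. By \eqref{eq:diss} and $\gamma\ge2$,
\[
\frac\D{\D t}\norm{\dot w}^2\le4\norm{\dot w_0}^2-2\norm{\dot w}^2 .
\]
It follows that
\begin{equation}\label{eq:linear}
\norm{\dot w(t)}^2\le\tfrac{12}5,\qquad\norm{w(t)}\le1+2t .
\end{equation}

We next bound $w$. By \eqref{eq:coercive}, $\norm{w_1}\le\frac35\norm{w_0}+b$ with $b=\sqrt{6/5}+\sqrt{12/5}<\sqrt7$. Thus $\norm{w_1}^2\le\frac35\norm{w_0}^2+\frac52b^2$, and
\[
4\ip{Jw}w-\norm w^2=3\norm{w_0}^2+3\norm{w_2}^2-5\norm{w_1}^2\ge-88 .
\]
By \eqref{eq:flip}, $\ip{Jw(t)}{w(t)}=\ip{J\varphi}{w(2t)}\le\norm{w(2t)}$. We arrive at
\[
\norm{w(t)}^2\le4\norm{w(2t)}+88,\qquad t\ge0 .
\]
Let $x_*=11.6$, so that $x_*^2\ge4x_*+88$. If $\norm{w(t)}>x_*$, then
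\[
\norm{w(2t)}-x_*\ge\tfrac14\bigl(\norm{w(t)}^2-x_*^2\bigr)\ge5\bigl(\norm{w(t)}-x_*\bigr).
\]
By iteration, $\norm{w(2^kt)}$ would grow at least like $5^k$, which contradicts \eqref{eq:linear}. Hence $\norm{w(t)}\le11.6$ for all $t$, and \eqref{eq:recover} gives $e^t\norm{e^{t\cL}\psi}\le23.2+\sqrt{12/5}<25$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
The number $\lambda=m\gamma/(\gamma^2+2m+K)$ is at most $\gamma/2$. It satisfies $(2m+K)\lambda\le2m\gamma$, that is, $(m+K)\lambda\le m(2\gamma-\lambda)$. Hence
\[
\lambda(\gamma-\lambda)+\frac{2(m+K)\lambda}{2\gamma-\lambda}\le\frac\lambda\gamma\Bigl(\gamma^2+m+K+\frac{(m+K)\lambda}{2\gamma-\lambda}\Bigr)\le m,
\]
which gives \eqref{eq:ratelower}.

Now put $s=\sqrt{m+K}$ and $z=2\gamma-\lambda$. The left side of the inequality in \eqref{eq:rate} equals
\[
\lambda\Bigl(\frac z2+\frac{2s^2}z\Bigr)-\frac{\lambda^2}2\ge2s\lambda-\frac{\lambda^2}2,
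\]
with equality at $z=2s$. Since $\lambda_*^2\le\lambda_*(\gamma-\lambda_*)\le s^2$, the rate $\lambda_*$ is at most the smaller root $\bar\lambda=2s-\sqrt{4s^2-2m}$ of $2s\lambda-\lambda^2/2=m$. Equality holds at $\gamma=s+\bar\lambda/2$, because $\bar\lambda\le(2-\sqrt2)s\le2s/3$ ensures $\bar\lambda\le\gamma/2$.
\end{proof}

\section{Proofs for the optimality of the decay rate}\label{app:sharp}

\subsection{A family of radial potentials}

Fix $m'>m$, and put $M=m'+K$ and $s_0=M^{-1/2}$. In this appendix, implied constants may depend on $\gamma$, $m$, $m'$ and $K$, but not on $d$. Choose $\eta\in C_c^\infty(-2,2)$ with $|\eta|\le1$, $\eta'\le1$ and $\eta(y)=y$ near $0$. For a small $\varepsilon>0$, define
\[
g(s)=Ms-(M+K)\,\varepsilon\,\eta\Bigl(\frac{s-s_0}\varepsilon\Bigr),\qquad U(x)=d\int_0^{|x|/\sqrt d}g(s)\,\D s,\qquad x\in\R^d .
\]
Then $g'\ge-K$, $g(s_0)=1/s_0$ and $g'(s_0)=-K$. Moreover $g(s)=Ms$ for $|s-s_0|\ge2\varepsilon$. Since $M>m+K$, we can fix $\varepsilon<s_0/2$ so that, for all large $d$ and all $s>0$,
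\begin{equation}\label{eq:gconditions}
\frac{g(s)}s\ge m,\qquad g'(s)+\frac{d-1}{ds^2}\ge m .
\end{equation}

\begin{lemma}\label{lem:radial}
For large $d$, $(\R^d,U)\in\sC(m,K)$. With $R=s_0\sqrt d$, the functions
\[
\xi_0=\frac{|x|^2-\mu(|x|^2)}{2R},\qquad\xi_1=\frac{x\cdot v}R,\qquad\xi_2=\frac{|v|^2-d}{2R}
\]
are orthogonal elements of $\Dom(\cL)\cap\cH$ with bounded norms, and $\norm{\xi_1}\to1$ as $d\to\infty$. They satisfy
\begin{equation}\label{eq:virial}
\cL\xi_0=\xi_1,\qquad\cL\xi_1=-m'\xi_0-\gamma\xi_1+2\xi_2+o(1),\qquad\cL\xi_2=-M\xi_1-2\gamma\xi_2+o(1),
\end{equation}
where $o(1)$ denotes a function whose $L^2(\mu)$ norm tends to $0$.
\end{lemma}

\begin{proof}
Write $r=|x|$ and $s=r/\sqrt d$. The eigenvalues of $\nabla^2U$ are $g'(s)$ and $g(s)/s$, so $\nabla^2U\ge-K$. The law of $r$ has a density proportional to $e^{-P(r)}$, where $P=U-(d-1)\log r$, and \eqref{eq:gconditions} gives $P''\ge m$.

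To prove the Poincar\'e inequality, we separate the radial and angular parts, as in \cite{BJM}. It suffices to treat radial functions and functions $h\in C_c^\infty(\R^d)$ with mean $0$ on every sphere. For the former, we use $P''\ge m$ and the Bakry--\'Emery criterion. For the latter, the spectral gap $d-1$ of the unit sphere and an integration by parts in $r$ give
\[
\norm{\nabla h}^2\ge\mu\Bigl((\partial_rh)^2+\frac{d-1}{r^2}h^2\Bigr)=\mu\Bigl(r^2\bigl(\partial_r(h/r)\bigr)^2+\frac{g(s)}sh^2\Bigr)\ge m\norm h^2 .
\]

The $\xi_i$ are polynomials and $U$ is quadratic outside a ball, so It\^o's formula gives $\xi_i\in\Dom(\cL)$ and
\[
\cL\xi_0=\xi_1,\qquad\cL\xi_1=2\xi_2-\gamma\xi_1-\frac{d\,(sg(s)-1)}R,\qquad\cL\xi_2=-\frac{g(s)}s\,\xi_1-2\gamma\xi_2 .
\]
Let $y=r-R$. Since $P''\ge m$ and $P'(R)=1/R$, every moment of $y$ is bounded uniformly in $d$. The functions $(sg)''$ and $(g/s)'$ are bounded, and $(sg)'(s_0)=s_0m'$. Taylor's formula at $s_0$ gives
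\[
\frac{d\,(sg(s)-1)}R=m'y+O\Bigl(\frac{y^2}{\sqrt d}\Bigr),\qquad\frac{g(s)}s=M+O\Bigl(\frac{|y|}{\sqrt d}\Bigr).
\]
The left side of the first formula has mean $0$, because $\mu(\cL\xi_1)=0$. Hence $\mu(y)\to0$ and $\xi_0=y+o(1)$, which proves \eqref{eq:virial}. Finally, $\norm{\xi_1}^2=\mu(r^2)/R^2\to1$ and $\norm{\xi_2}^2=M/2$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:decay}(ii) and Corollary~\ref{cor:variance}}

\begin{proof}[Proof of Theorem~\ref{thm:decay}(ii)]
Suppose first that $\lambda_*=\gamma/2$. For $U=mx^2/2$ on $\R$, the span of $x$ and $v$ is invariant under $\cL$, and $\cL$ has trace $-\gamma$ on it. Hence $\Lambda\le\gamma/2$.

Otherwise we may assume $\lambda_*<\lambda<\gamma/2$. By continuity, choose $m'>m$ with $\kappa:=\lambda_*(\gamma,m',K)<\lambda$. Then $\kappa(\gamma-\kappa)+2M\kappa/(2\gamma-\kappa)=m'$. By \eqref{eq:virial}, the function
\[
\varphi=\frac{m'}\kappa\,\xi_0+\xi_1+\frac2{2\gamma-\kappa}\,\xi_2
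\]
satisfies $\cL\varphi=-\kappa\varphi+o(1)$, and its odd part is $\xi_1$. So \eqref{eq:diss} gives $\kappa\norm\varphi^2\ge\gamma\norm{\xi_1}^2-o(1)$, and
\[
E_\lambda(\varphi)=(\lambda-\kappa)\bigl(2\lambda\norm{\xi_1}^2-\kappa\norm\varphi^2\bigr)+o(1)\le(\lambda-\kappa)(2\lambda-\gamma)+o(1).
\]
Fix $d$ so large that $E_\lambda(\varphi)<0$. If $\Lambda>\lambda$, then $E_\lambda(e^{\lambda t}e^{t\cL}\varphi)\to0$ as $t\to\infty$, which contradicts Lemma~\ref{lem:monotone}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:variance}]
We include the upper bound, which is due to \cite{YWZ}. Let $(\cX,U)\in\sC(m,K)$ and $\mu(f)=0$. The function $\cL\phi=-f$ is even in $v$. Hence \eqref{eq:diss}, \eqref{eq:average} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:poisson}
\norm{\phi_1}^2+2\norm{\phi_2}^2\le\frac{\sigma_f^2}{2\gamma},\qquad\norm{\phi_0}^2\le\frac{\gamma^2+m+K}{2m\gamma}\,\sigma_f^2 .
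\end{equation}
The upper bound follows from $\sigma_f^2\le2\norm f\norm{\phi_0}$.

For the lower bound, take $f=\xi_0$ in Lemma~\ref{lem:radial}. By Theorem~\ref{thm:decay}(i), $(-\cL)^{-1}$ is bounded uniformly in $d$. So \eqref{eq:virial} gives
\[
m'\phi=\Bigl(\gamma+\frac M\gamma\Bigr)\xi_0+\xi_1+\frac{\xi_2}\gamma+o(1).
\]
By \eqref{eq:flip}, $\ip{\xi_0}{\cL\xi_1}=-\norm{\xi_1}^2$, so $\norm{\xi_0}^2\to1/m'$. Therefore $\sigma_f^2/\norm f^2\to2(\gamma^2+M)/(m'\gamma)$. Now let $m'$ decrease to $m$.
\end{proof}

\section{Proofs for the central limit theorem}\label{app:clt}

Since $\cW_p$ is nondecreasing in $p$, we may assume that $p\ge4$ is an even integer. Constants may now depend on $p$ and on the indices $k$ and $q$ below. We assume that $\mu(f)=0$ and that $f$ is not $0$ in $L^2(\mu)$. We scale so that $T=1$, that is, $m=\gamma\alpha^2$. The two cases of Theorem~\ref{thm:clt} are normalized as follows:
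\[
\text{(i)}\quad\norm{\nabla f}_\infty=\sqrt m,\quad L:=1+\log\alpha;\qquad\qquad\text{(ii)}\quad\norm f_\infty=1,\quad L:=1 .
\]
In both cases $\norm f\le1$. Write $\sigma=\sigma_f$ and $S_t=\int_0^tf(X_s)\D s$. Our goal is the bound
\begin{equation}\label{eq:goal}
\mathfrak d(t):=\cW_p\bigl(\mathrm{Law}(S_t),\mathcal N(0,\sigma^2t)\bigr)\le CL,\qquad t>0 .
\end{equation}
By \eqref{eq:poisson}, $\norm\phi\le\sigma$. Hence $\sigma>0$, and $\sigma^2=2\ip f\phi\le2\sigma$ gives $\sigma\le2$. By Theorem~\ref{thm:decay}(i) and \eqref{eq:ratelower}, the operator $\psi\mapsto e^{t\cL}\psi-\mu(\psi)$ has norm at most $25e^{-t/2}$ in $L^2(\mu)$. Its norm in $L^\infty(\mu)$ is at most $2$. The Riesz--Thorin theorem then gives
\begin{equation}\label{eq:resolvent}
\norm{(-\cL)^{-1}\psi}_q\le C\norm\psi_q,\qquad\mu(\psi)=0,\quad2\le q<\infty .
\end{equation}

\subsection{Iterated Poisson solutions}

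Let $\Phi_{-1}=0$ and $\Phi_0=1$. For $k\ge1$, define
\begin{equation}\label{eq:correctors}
F_k=f\Phi_{k-1}-\frac{\sigma^2}2\Phi_{k-2},\qquad b_k=\mu(F_k),\qquad\Phi_k=(-\cL)^{-1}(F_k-b_k).
\end{equation}
Thus $\Phi_1=\phi$ and $b_1=b_2=0$.

\begin{lemma}\label{lem:correctors}
For $k\ge1$ and even $q\ge4$, we have $\norm{\Phi_k}_q\le C$ and $\norm{\Phi_k}\le C\sigma L^{k-1}$. For $k\ge2$,
\[
\norm{F_k-b_k}\le C\sigma L^{k-1},\qquad|b_k|\le C\sigma^2L^{k-2}.
\]
\end{lemma}

\begin{proof}
We first show that, for $k\ge1$,
\begin{equation}\label{eq:product}
\norm{\Phi_k}_q\le C,\qquad\norm{f\Phi_k}\le CL\norm{\Phi_k}+C\sigma .
\end{equation}
In case (ii), this is immediate from \eqref{eq:resolvent}.

In case (i), $f$ has all moments, being Lipschitz under a Poincar\'e inequality \cite[Section 4.4]{BGL}. Put $\epsilon=\mu(f^4)$. We estimate the moments as in \cite[Appendix E.1]{YWZ}. By \eqref{eq:weak} with $\varphi=\phi$ and $\psi=f^3$, and by \eqref{eq:poisson},
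\[
\epsilon=\ip{\phi_1}{3f^2\,v\cdot\nabla f}\le\frac{3\sigma\sqrt{m\epsilon}}{\sqrt{2\gamma}},\qquad\text{so}\qquad\epsilon\le\tfrac92\alpha^2\sigma^2 .
\]
The Poincar\'e inequality for $f^j$, together with $\mu(f^j)^2\le\mu(f^2)\mu(f^{2j-2})$, gives $\mu(f^{2j})\le(1+j^2)\mu(f^{2j-2})$. Hence $\epsilon\le5$ and $\mu(f^q)\le q^{q-4}\epsilon$ for all even $q\ge4$. Using \eqref{eq:resolvent} and $\norm{f\Phi_{k-1}}_q\le\norm f_{2q}\norm{\Phi_{k-1}}_{2q}$, an induction on $k$ gives
\[
\norm{\Phi_k}_q\le C\epsilon^{1/q},\qquad k\ge1,\quad q\ge4\text{ even}.
\]
Here the constant term of $F_2$ disappears when $b_2$ is subtracted. Let $q_0$ be the least even integer with $q_0\ge4+4\log\alpha$. Then $3q_0\le18L$, and
\[
\mu\bigl(f^4\mathbf 1_{|f|>3q_0}\bigr)\le(3q_0)^{4-q_0}\mu(f^{q_0})\le3^{4-q_0}\epsilon\le\alpha^{-4}\epsilon .
\]
Splitting $f$ at the level $3q_0$ gives $\norm{f\Phi_k}\le18L\norm{\Phi_k}+C\alpha^{-1}\epsilon^{1/2}$, which proves \eqref{eq:product}.

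The bounds of $\norm{\Phi_k}$ and $\norm{F_k-b_k}$ now follow by induction from $\norm\phi\le\sigma$, \eqref{eq:resolvent} and \eqref{eq:product}. For $k\ge3$, \eqref{eq:flip} and $Jf=f$ give $b_k=\ip f{\Phi_{k-1}}=\ip{J\phi}{F_{k-1}-b_{k-1}}$, which bounds $b_k$.
\end{proof}

\subsection{Decorrelation over time blocks}

The next lemma is the $L^2$ version of the estimate of \cite[Appendix E.2]{YWZ}.

\begin{lemma}\label{lem:decor}
If $H:\R\to\R$ is Lipschitz and $\psi\in\cH$, then $|\E[H(S_s)\psi(Z_s)]|\le C\sigma\,\mathrm{Lip}(H)\norm\psi$ for all $s\ge0$.
\end{lemma}

\begin{proof}
For $u\le1$, the martingale of $\phi$ gives $\norm{S_u}_2\le\sigma\sqrt u+2\norm\phi\le3\sigma$. With $s_j=\max(s-j,0)$, the Markov property gives
\[
\E[H(S_s)\psi(Z_s)]=\sum_{0\le j<s}\E\bigl[\bigl(H(S_{s_j})-H(S_{s_{j+1}})\bigr)(e^{j\cL}\psi)(Z_{s_j})\bigr].
\]
By stationarity, the $j$-th term is at most $3\sigma\,\mathrm{Lip}(H)\cdot25e^{-j/2}\norm\psi$ in absolute value.
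\end{proof}

\subsection{A test function adapted to the optimal coupling}

\begin{lemma}\label{lem:test}
Let $(S,Y)$ be the quantile coupling of two laws on $\R$ with finite $p$-th moments. There are a $2$-Lipschitz function $D$ and a function $G\in C^{p-1}(\R)$ such that $G^{(p-1)}$ is $C$-Lipschitz and
\[
|G'|\le C|D|^{p-1},\qquad\norm{D(Y)}_p\le2\norm{S-Y}_p,\qquad\E[G(S)-G(Y)]\ge c\norm{S-Y}_p^p .
\]
\end{lemma}

\begin{proof}
Two points $(x,y)$ and $(x',y')$ of the support of the coupling satisfy $(x-x')(y-y')\ge0$. Equivalently, $|(x-y)-(x'-y')|\le|(x+y)-(x'+y')|$. Hence there is a $2$-Lipschitz function $D$ on $\R$ with $D(\frac{S+Y}2)=S-Y$; this is Minty's parametrization \cite{Minty}. In particular, $|D(Y)|\le2|S-Y|$.

Let $\varrho$ be a smooth probability density supported in $[-\frac18,\frac18]$, and let $\varrho_h=h^{-1}\varrho(\cdot/h)$. Define $G$, up to a constant, by
\[
G'(y)=\int_0^\infty h^{p-2}\,\Theta_h(y)\,\D h,\qquad\Theta_h=\bigl(\sgn(D)\,\mathbf 1_{|D|>h}\bigr)*\varrho_h .
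\]
Put $a=|D(y)|$. On $[y-\frac h8,y+\frac h8]$, the function $D$ differs from $D(y)$ by at most $h/4$. So $\Theta_h(y)=\sgn D(y)$ for $h<4a/5$, and $\Theta_h(y)=0$ for $h\ge4a/3$. In between, $\Theta_h(y)\sgn D(y)\in[0,1]$. Therefore
\[
c|D|^{p-1}\le G'\sgn D,\qquad|G'|\le C|D|^{p-1}.
\]
Near a point with $a>0$, only the scales $h\in[a/2,2a]$ contribute to the derivatives of $G'$, and $|\Theta_h^{(k-1)}|\le Ch^{1-k}$. Thus $G$ is smooth on $\{D\ne0\}$, with $|G^{(k)}|\le C|D|^{p-k}$ for $1\le k\le p$. Since $|D|\le2\,\mathrm{dist}(\cdot,\{D=0\})$, the derivatives of orders $1,\dots,p-1$ extend by $0$ to $\{D=0\}$, and $G^{(p-1)}$ is $C$-Lipschitz.

For $z$ between $Y$ and $S$, we have $D(z)\sgn(S-Y)\ge|S-Y|-2|z-\frac{S+Y}2|\ge0$. Integrating $G'$ from $Y$ to $S$ gives $G(S)-G(Y)\ge c|S-Y|^p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
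Fix $t_0>0$ and a number $R\ge L$, to be chosen at the end. Put
\[
W:=R+\sup_{s\le t_0}\mathfrak d(s)<\infty .
\]
Fix $t\le t_0$. Let $D$ and $G$ be given by Lemma~\ref{lem:test} for the quantile coupling $(S,Y)$ of $\mathrm{Law}(S_t)$ and $\mathcal N(0,\sigma^2t)$. This coupling is optimal, so $\norm{S-Y}_p=\mathfrak d(t)$. With a standard Gaussian variable $\zeta$ independent of everything else, define
\[
r_s^2=R^2+\sigma^2(t-s),\qquad\Psi(s,y)=\E\,G(y+r_s\zeta),\qquad0\le s\le t .
\]
We write $\partial$ for $\partial_y$. Then $\partial_s\Psi+\frac{\sigma^2}2\partial^2\Psi=0$, and
\begin{equation}\label{eq:rint}
\sigma^2\int_0^tr_s^{-j}\,\D s\le2R^{2-j},\qquad j\ge3 .
\end{equation}

\emph{Derivatives of $\Psi$.} Since $G^{(p-1)}$ is Lipschitz,
\begin{equation}\label{eq:uniform}
\norm{\partial^k\Psi(s,\cdot)}_\infty\le Cr_s^{p-k},\qquad k\ge p .
\end{equation}
For $k\ge1$, Gaussian integration by parts and H\"older's inequality give
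\[
|\partial^k\Psi(s,y)|\le Cr_s^{1-k}\bigl(\E|D(y+r_s\zeta)|^p\bigr)^{(p-1)/p}.
\]
Let $\xi$ be a random variable whose law is within $W$ of $\mathcal N(0,\sigma^2s)$ in $\cW_p$. The law of $\xi+r_s\zeta$ is then within $CW$ of the law of $Y$. As $D$ is Lipschitz and $\norm{D(Y)}_p\le2W$, we get $\norm{D(\xi+r_s\zeta)}_p\le CW$. Hence
\begin{equation}\label{eq:weighted}
\norm{\partial^k\Psi(s,\xi)}_{p/(p-1)}\le Cr_s^{1-k}W^{p-1},\qquad k\ge1 .
\end{equation}
We also have $|G(y+R\zeta)-G(y)|\le CR|\zeta|\bigl(|D(y)|+2R|\zeta|\bigr)^{p-1}$ and $\norm{D(S)}_p\le4W$. Since $\Psi(0,0)=\E\,G(Y+R\zeta)$, Lemma~\ref{lem:test} gives
\begin{equation}\label{eq:smoothing}
c\,\mathfrak d(t)^p\le\E\,\Psi(t,S_t)-\Psi(0,0)+CRW^{p-1}.
\end{equation}

\emph{Expansion.} Let $n=p+1$, and apply It\^o's formula to $\sum_{k=0}^n\Phi_k(Z_s)\,\partial^k\Psi(s,S_s)$. The local martingales are true martingales, because each $\Phi_k$ has a square integrable martingale part and $\sup_{s\le t}|\partial^k\Psi(s,S_s)|$ has all moments. By \eqref{eq:correctors}, for $1\le k\le n$ the coefficient of $\partial^k\Psi$ in the drift is $\cL\Phi_k+F_k=b_k$. Also $\mu(\Phi_k)=0$ for $k\ge1$. Therefore
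\begin{align*}
\E\,\Psi(t,S_t)-\Psi(0,0)={}&-\sum_{k=1}^n\E\bigl[\Phi_k(Z_t)\,\partial^k\Psi(t,S_t)\bigr]-\frac{\sigma^2}2\int_0^t\E\bigl[\Phi_n(Z_s)\,\partial^{n+2}\Psi(s,S_s)\bigr]\D s\\
&+\int_0^t\E\bigl[(F_{n+1}-b_{n+1})(Z_s)\,\partial^{n+1}\Psi(s,S_s)\bigr]\D s+\sum_{k=3}^{n+1}b_k\int_0^t\E\,\partial^k\Psi(s,S_s)\,\D s .
\end{align*}
The first two terms are at most $CW^{p-1}$, by $\norm{\Phi_k}_p\le C$, \eqref{eq:weighted}, \eqref{eq:rint} and $R\ge1$. By Lemmas~\ref{lem:correctors} and~\ref{lem:decor} and by \eqref{eq:uniform} with $k=n+2$, the third term is at most
\[
C\sigma^2L^{p+1}\int_0^tr_s^{-3}\,\D s\le\frac{CL^{p+1}}R\le CRW^{p-1}.
\]
For the last term, couple $S_s$ optimally with $Y_s\sim\mathcal N(0,\sigma^2s)$, and note that $\E\,\partial^k\Psi(s,Y_s)=\partial^k\Psi(0,0)$. We use \eqref{eq:weighted} at time $0$ with $\xi=0$. We use it again at time $s$, with $k+1$ in place of $k$ and $\xi=Y_s+u(S_s-Y_s)$ for $u\in[0,1]$. This gives
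\[
|\E\,\partial^k\Psi(s,S_s)|\le|\partial^k\Psi(0,0)|+C\,\mathfrak d(s)\,r_s^{-k}W^{p-1}\le Cr_0^{1-k}W^{p-1}+Cr_s^{-k}W^p .
\]
Now $|b_k|\le C\sigma^2L^{k-2}$, $\sigma^2t\le r_0^2$ and $L\le R\le r_0$. So for $k\ge3$ the $k$-th summand is at most
\[
CL^{k-2}\bigl(r_0^{3-k}W^{p-1}+R^{2-k}W^p\bigr)\le CRW^{p-1}+C\frac LRW^p .
\]

\emph{Conclusion.} Insert these bounds in \eqref{eq:smoothing} and take the supremum over $t\le t_0$. Since $R^p\le RW^{p-1}$, there is $C_*\ge1$, depending only on $p$, such that
\[
W^p\le C_*\Bigl(RW^{p-1}+\frac LRW^p\Bigr).
\]
The choice $R=2C_*L$ gives $W\le4C_*^2L$. As $t_0$ is arbitrary, \eqref{eq:goal} follows.
\end{proof}

\section{Proofs for the optimality of the central limit theorem}\label{app:lower}

In this appendix all constants are universal. For $\mu(f)=0$ and $S_t=\int_0^tf(X_s)\D s$, testing with the function $|y|$ gives
\begin{equation}\label{eq:abs}
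\sqrt t\,\mathbb W_1(f,t)\ge\sqrt{2/\pi}\,\sigma_f\sqrt t-\E|S_t| .
\end{equation}

\subsection{A manifold with a rare trap}

Let $\vartheta:\R\to[0,1]$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\ell\ge2$ and $K\ge0$, and put $A=3\cdot25^2$ and $\kappa=\sqrt{(A+K)/3}\ge25$. Define an even function $Q$ and a function $h$ on $\R$ by
\begin{gather*}
Q(0)=1,\qquad Q''(x)=(1+x^2)^{-3/2}+A\,\vartheta(|x|-\ell),\\
h(0)=0,\qquad h'(x)=\kappa\,\vartheta(x-\ell).
\end{gather*}
Thus $Q(x)\ge\sqrt{1+x^2}$, with equality on $[-\ell,\ell]$, and $h=0$ on $(-\infty,\ell]$. For $\varepsilon\in(0,1]$, let
\[
\cX=\R\times S^3\quad\text{with the metric}\quad\D x^2+\varepsilon^2e^{2h(x)}g_{S^3},\qquad U=Q+3h .
\]
Then $\bar\mu$ is the product of $\nu\propto e^{-Q}\D x$ and the uniform distribution on $S^3$.

\begin{lemma}\label{lem:trap}
There is a universal $m_0>0$ such that, for all $\ell$ and $K$ and all sufficiently small $\varepsilon$, $(\cX,U)\in\sC(m_0,K)$.
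\end{lemma}

\begin{proof}
Assumption~\ref{a1} is clear. By the formulas for warped products \cite[Chapter 7]{ON}, the eigenvalues of $\Ric+\nabla^2U$ along $\R$ and along $S^3$ are
\[
Q''-3(h')^2\qquad\text{and}\qquad2\varepsilon^{-2}e^{-2h}-h''+Q'h' .
\]
The first is at least $(A-3\kappa^2)\vartheta(x-\ell)^2\ge-K$. The second is nonnegative for small $\varepsilon$, since $Q'h'\ge0$ and $h''$ has compact support.

The function $Q$ is even and convex, and $Q'\ge2^{-1/2}$ on $[1,\infty)$. Hence $\int_x^\infty e^{-Q}\le Ce^{-Q(x)}$ for $x\ge0$. By Cheeger's inequality, $\nu$ satisfies a Poincar\'e inequality with a universal constant. This handles the functions of $x$ alone. As $\nu(x\le0)=\frac12$, it also gives
\[
\nu(g^2)\le C\nu\bigl((g')^2\bigr)+C\nu\bigl(g^2\mathbf 1_{x\le0}\bigr).
\]
If $g$ has mean $0$ on every sphere, then $\norm{\nabla g}^2\ge\norm{\partial_xg}^2+3\mu(g^2\mathbf 1_{x\le0})\ge c\norm g^2$. The two kinds of functions are orthogonal for both the $L^2$ norm and the Dirichlet form, which proves Assumption~\ref{a3}.
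\end{proof}

\subsection{The time integral of the coordinate function}

Take $f=x$, so that $\mu(f)=0$ and $\norm{\nabla f}_\infty=1$. Let $u$ be the component of the velocity along $\R$, and let $\rho$ be the norm of its component along $S^3$.

\begin{lemma}\label{lem:twosides}
For all $\gamma,t>0$,
\[
\E|S_t|\le C\bigl(t\ell e^{-\ell}+1+\sqrt{\gamma t}\bigr),\qquad\sigma_f^2\ge c\,\frac{\kappa^2}\gamma\,\ell^2e^{-\ell}.
\]
\end{lemma}

\begin{proof}
For the first bound, we show that $f$ is a derivative along the Hamiltonian flow outside a rare set. On $\{|x|\le\ell\}$, the operator $\cA$ acts on functions of $(x,u)$ as $u\partial_x-Q'\partial_u$. There
\[
\cA\Bigl(Qu+\frac{u^3}3\Bigr)=-QQ'=-x .
\]
Put $\omega=\vartheta(\ell-|x|)\,(Qu+u^3/3)$. Then $f+\cA\omega$ vanishes for $|x|\le\ell-1$ and is bounded by $C|x|(1+u^4)$. Hence
\[
\norm{f+\cA\omega}_1\le C\ell e^{-\ell},\qquad\norm\omega+\norm{\nabla_v\omega}\le C .
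\]
To bound the time integral of $\cA\omega$, we use the forward--backward decomposition of Lyons and Zheng \cite{LZ}. Let
\[
N_\pm=\omega(Z_t)-\omega(Z_0)-\int_0^t(\cA\omega\pm\cS\omega)(Z_s)\,\D s .
\]
The martingale term $N_+$ has variance $2\gamma t\norm{\nabla_v\omega}^2$. By \eqref{eq:flip}, the law of the stationary path is invariant under time reversal combined with the velocity flip. This map exchanges $N_+$ and $N_-$, because $\omega$ and $\cS\omega$ are odd and $\cA\omega$ is even. Averaging $N_+$ and $N_-$ gives
\[
\Bigl\lVert\int_0^t\cA\omega(Z_s)\,\D s\Bigr\rVert_2\le2\norm\omega+\sqrt{2\gamma t}\,\norm{\nabla_v\omega},
\]
and the first bound follows.

For the second bound, we test the Poisson equation with a first integral supported in the trap. The Hamiltonian flow preserves $e^{h(x)}\rho$, by Clairaut's relation, and it preserves $U+\frac12|v|^2$. On $\{\rho>0\}$ it therefore preserves
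\[
I=h(x)+\log\rho,\qquad H=Q(x)-Q(\ell)+\tfrac12u^2+\tfrac12\rho^2-3\log\rho .
\]
Define
\[
\psi=\mathbf 1_{x>\ell}\;\vartheta\Bigl(\frac I\kappa-1\Bigr)\,\vartheta\Bigl(2-\frac H{\kappa^3}\Bigr).
\]
The first factor $\vartheta$ vanishes near $\{\rho=0\}$. If $x\in[\ell-1,\ell]$ and $I>\kappa$, then $\rho>e^\kappa$ and $H\ge\frac12e^{2\kappa}-3\kappa-1>2\kappa^3$. So the product of the two factors $\vartheta$ vanishes for $x\in[\ell-1,\ell]$. Consequently $\psi$ is smooth and $\cA\psi=0$. Moreover,
\[
|\nabla_v\psi|\le\frac C\kappa\,(\rho^{-1}+|v|)\,\mathbf 1_{x>\ell}.
\]
Since $\rho$ is the norm of a standard Gaussian vector in $\R^3$, $\mu(\rho^{-2})=1$. Thus $\norm{\nabla_v\psi}^2\le C\kappa^{-2}e^{-\ell}$.

On the set where $x\in[\ell+3,\ell+4]$, $|u|\le1$ and $\rho\in[1,2]$, we have $I\ge2\kappa$ and $H\le7+8A\le25^3$. Hence $\psi=1$ on this set, whose probability is at least $ce^{-\ell}$. As $f\psi\ge0$, \eqref{eq:weak} gives
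\[
c\,\ell e^{-\ell}\le\ip f\psi=\gamma\ip{\nabla_v\phi}{\nabla_v\psi}\le\sigma_f\sqrt{\gamma/2}\,\norm{\nabla_v\psi}\le C\sigma_f\sqrt\gamma\,\kappa^{-1}e^{-\ell/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By scaling, assume $m=m_0$. We must obtain $\sqrt t\,\mathbb W_1(f,t)\ge cT(1+\log\alpha)$ for some example and some $t$. Let $\alpha_0\ge e^2$ be a large universal constant.

Suppose $\alpha\ge\alpha_0$, and take the manifold of Lemma~\ref{lem:trap} with $\ell=\log\alpha$. Since $\alpha\ge2$, we have $\gamma\le\sqrt{m_0}+\sqrt K$, and so $\kappa^2/\gamma\ge cT$. Let $t=\tau Te^\ell$ with $\tau\in(0,1)$. Then
\[
\sqrt{\gamma t}\le\sqrt{\gamma T\alpha}=T\sqrt{m_0/\alpha}\le CT,\qquad T\ge4/\sqrt{m_0}.
\]
By \eqref{eq:abs} and Lemma~\ref{lem:twosides},
\[
\sqrt t\,\mathbb W_1(f,t)\ge(c\sqrt\tau-C\tau)\,T\ell-CT .
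\]
We fix $\tau$ small and then $\alpha_0$ large, so that the right side is at least $cT(1+\ell)$.

Suppose $\alpha<\alpha_0$, and take $U=mx^2/2$ on $\R$ with $f=x$. Then $\phi=(\gamma x+v)/m$, $\sigma_f^2=2\gamma/m^2$ and $\E|S_t|\le t\sqrt{2/(\pi m)}$. At $t=\gamma/(2m)$, \eqref{eq:abs} gives
\[
\sqrt t\,\mathbb W_1(f,t)\ge\frac{\gamma}{\sqrt{2\pi}\,m^{3/2}},
\]
which suffices because $\alpha$ is bounded.
\end{proof}

\end{document}
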